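\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}\newcommand{\I}{\mathcal{I}}
\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\fix}{\mathrm{fix}}

\begin{document}

\title[Conservative homeomorphisms with bounded periods]{A short proof of Le Calvez's theorem on conservative surface homeomorphisms with bounded periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Le Calvez proved that an orientation preserving, non wandering homeomorphism of a closed orientable surface of genus $\geq 2$ either has periodic points of arbitrarily large period, or has a power that fixes all its periodic points and is isotopic to the identity relative to them. We give a short proof. Puncturing the surface at finitely many periodic points leaves a single case to study, that of a Dehn twist, and this case is settled by a chain of two free disks.
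\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the article, $S$ is a closed orientable surface of genus at least $2$. A homeomorphism $f$ of $S$ is {\it non wandering} if every non empty open set meets one of its forward images, as happens when $f$ preserves an area form. What can be said of such a map when the periods of its periodic points are bounded? Maps of finite order have this property, and so does the time one map of an area preserving flow whose non singular orbits are dense. In both examples, some power of the map can be deformed to the identity without moving any periodic point. The main theorem of Le Calvez's article \cite{Lec3} says that this always happens.

\begin{theorem}[Le Calvez] \label{th:main} Every orientation preserving and non wandering homeomorphism $f$ of $S$ has exactly one of the following properties.
\begin{enumerate}
\item The periods of the periodic points of $f$ are unbounded.
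\item For some integer $q\geq 1$, every periodic point of $f^q$ belongs to the fixed point set $\fix(f^q)$, this set is non empty, and there is an isotopy from the identity to $f^q$ that fixes it pointwise.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. We will derive it from one statement about Dehn twists, in which punctures are allowed.

\begin{definition*} Let $F\subset S$ be a finite set, possibly empty. Consider a non empty finite family of pairwise disjoint closed annuli in $S\setminus F$, such that every component of the complement of their union in $S\setminus F$ has negative Euler characteristic. A {\it Dehn twist map relative to $F$} is a homeomorphism that is the identity outside such a family, and a non zero power of the Dehn twist on each annulus of the family.
\end{definition*}

\begin{proposition} \label{prop:twist} Let $F\subset S$ be finite and let $f$ be a non wandering homeomorphism of $S$ that is isotopic, relative to $F$, to a Dehn twist map relative to $F$. Then $f$ has a periodic point that is not fixed.
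\end{proposition}

\subsection{Relation with earlier work}

After a Nielsen--Thurston reduction, the proof in \cite{Lec3} treats separately the isotopy class of a Dehn twist map and that of the identity. In each of them, the Poincar\'e--Birkhoff Theorem, applied in an annular covering space, gives either the desired periodic points or an essential loop disjoint from its image. The difficulty lies in the second situation. It is resolved there by a forcing lemma, a discussion of the prime end rotation numbers of auxiliary annuli, and an index computation. The Dehn twist case also requires making the loop simple in a finite cover, and the identity case requires the theorem of \cite{Lec2} on contractible periodic orbits. These arguments have been used again by Prasad \cite{P} and by Asaoka and Shibata \cite{AS}. We know of no other proof.

We keep the beginning of that proof, which goes back to Le Calvez and Sambarino \cite{LS}: the free loop, the action of the dynamics on its lifts, and the use of recurrence to make an orbit cross several lifts. What is new is the way periodic points are then produced. We choose a lift $\psi$ of $f^2$ that turns the two sides of the annulus in opposite directions. For a suitable covering automorphism $T_1$ and every large $k$, the action of $\psi^k T_1$ on the circle at infinity exhibits two free sets, each of which meets the image of the other. Franks' lemma then gives a fixed point. No forcing and no prime ends are involved, and the loop need not project onto a simple loop.

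This argument is unaffected by punctures, so the identity class needs no dynamical study of its own, and \cite{Lec2} is not used. In their place come two facts of general surface topology: surface braid groups are torsion free, and being isotopic to the identity relative to a closed set can be tested on its finite subsets \cite{BCL}.

Two other debts should be recorded. Reducing to Dehn twists by means of a normal form relative to fixed points is the strategy of Franks and Handel \cite{FH} for Hamiltonian diffeomorphisms. Also, Lemma \ref{l:fixed} below is an elementary instance of a principle of Le Calvez and Tal \cite{LT}: a trajectory that crosses one of its own translates forces periodic points.

\subsection{Plan of the article}

Section \ref{s:prelim} states the known results on which we rely. Proposition \ref{prop:twist} is proved in Section \ref{s:dehn}, and Theorem \ref{th:main} is deduced from it in Section \ref{s:end}.

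\section{Notations and preliminary results} \label{s:prelim}

\subsection{Isotopy classes}

For $F\subset S$ finite, $\Mod(S,F)$ is the group of orientation preserving homeomorphisms of $S$ that leave $F$ invariant, up to isotopy relative to $F$.

\begin{theorem} \label{th:NT} Let $f$ be an orientation preserving homeomorphism of $S$ with bounded periods, and $F$ a finite invariant set. Then some power $f^m$, $m\geq 1$, is isotopic relative to $F$ either to the identity or to a Dehn twist map relative to $F$.
\end{theorem}

This is the Nielsen--Thurston classification \cite{T,FM}, together with the classical fact that a pseudo-Anosov component forces unbounded periods throughout the isotopy class \cite{H,B1,B2}.\footnote{The case $F\neq\emptyset$ of this fact also follows from the closed case. By residual finiteness, $S\setminus F$ has a finite characteristic cover with local degree at least $3$ over every puncture. Fill in its punctures. Then $f$ lifts to a map with bounded periods, while a pseudo-Anosov component lifts to a pseudo-Anosov component.}

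\begin{theorem} \label{th:braid} The kernel of the natural morphism $\Mod(S,F)\to\Mod(S,\emptyset)$ is torsion free.
\end{theorem}

Indeed, by Birman's exact sequence \cite[Chapter 9]{FM}, the kernel is the fundamental group of the space of subsets of $S$ with $\#F$ elements, and this space is an aspherical manifold \cite{FN}.

\begin{theorem}[{B\'eguin, Crovisier, Le Roux \cite[Theorem 1]{BCL}}] \label{th:BCL} Let $f$ be a homeomorphism of $S$ and $X$ a closed subset of $\fix(f)$. If $f$ is isotopic to the identity relative to each finite subset of $X$, then it is isotopic to the identity relative to $X$.
\end{theorem}

\subsection{Hyperbolic surfaces} \label{ss:hyp}

Give $S\setminus F$ a complete hyperbolic metric of finite area and write $S\setminus F=\D/G$, where $\D$ is the Poincar\'e disk and $G$ the group of covering automorphisms. A {\it lift} of a homeomorphism leaving $F$ invariant will mean a lift to $\D$ of its restriction to $S\setminus F$. Every lift normalizes $G$ and extends to a homeomorphism of $\overline\D$, and the values of the extension on $\partial\D$ do not change during a lifted isotopy (see for instance \cite{CC}).

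The lifts of a simple closed geodesic form a locally finite family in $\D$, and their closures in $\overline \D$ are pairwise disjoint. The stabilizer in $G$ of each of them is generated by a hyperbolic element fixing its two ends.

If $I$ is a closed arc of $\partial\D$, we write $I^*$ for the closure of $\partial\D\setminus I$, $\gamma(I)$ for the geodesic joining the ends of $I$, and $H(I)$ for the open half-plane between $\gamma(I)$ and $I$. For subsets $X_k$ of $\overline\D$, the notation $X_k\to\xi$ means that every neighborhood of the point $\xi$ contains $X_k$ for $k$ large.

\subsection{Non wandering homeomorphisms}

The following standard lemma shows in particular that the positive powers of a non wandering map are non wandering.

\begin{lemma} \label{l:NW} Let $f$ be non wandering, $U$ a non empty open set and $m,p\geq 1$. Some forward orbit of $f^m$ visits $U$ at $p$ different times.
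\end{lemma}

\begin{proof} Suppose that $0=n_1<\dots<n_s$ and that $V=\bigcap_{i\leq s} f^{-n_i}(U)$ is non empty. Choose $n\geq 1$ with $V\cap f^{-n}(V)\neq\emptyset$ and set $n_{s+1}=n_s+n$. Then $\bigcap_{i\leq s+1} f^{-n_i}(U)$ is still non empty. When $s$ reaches $mp$, at least $p$ of the $n_i$ are congruent modulo $m$.
\end{proof}

\subsection{Two classical fixed point theorems}

The first one is the topological Poincar\'e--Birkhoff Theorem, which originates with Ker\'ekj\'art\'o (see \cite{K,G,Lec1}).

\begin{theorem} \label{th:PB} Let $\psi$ be a homeomorphism of $\R\times[0,1]$ that commutes with $T:(x,y)\mapsto(x+1,y)$, preserves each boundary line, and moves the points of one of them to the right and those of the other to the left. If $\psi$ has no fixed point, there is a $T$-invariant line $\lambda\subset\R\times(0,1)$, lifting an essential simple loop of the quotient annulus, such that $\psi(\lambda)\cap\lambda=\emptyset$.
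\end{theorem}

A set $X$ is {\it free} for a map $g$ if $g(X)\cap X=\emptyset$. The second result is Franks' lemma on disk chains \cite[Proposition 1.3]{F}, for chains of length two: an orientation preserving homeomorphism of the plane has a fixed point as soon as there are two disjoint free open disks, each of which meets the image of the other. We use it in the following form.

\begin{lemma} \label{l:franks} Let $g$ be an orientation preserving homeomorphism of a surface $P$ homeomorphic to $\R\times[0,+\infty)$. Let $X,Y\subset P$ be disjoint, free and path connected. If $g(X)\cap Y\neq\emptyset$ and $g(Y)\cap X\neq\emptyset$, then $g$ has a fixed point.
\end{lemma}

\begin{proof} Extend $g$ by symmetry to the double of $P$, which is a plane. Take $x\in X$ and $y\in Y$ with $g(x)\in Y$ and $g(y)\in X$. Join $x$ to $g(y)$ in $X$, and $y$ to $g(x)$ in $Y$, by simple paths, possibly reduced to a point. Franks' lemma applies to small disk neighborhoods of these two paths.
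\end{proof}

\section{Dehn twist maps relative to a finite set} \label{s:dehn}

In this section we prove Proposition \ref{prop:twist}. Let $f$ and $F$ satisfy its hypotheses and assume, to get a contradiction, that every periodic point of $f$ is fixed. This assumption will be used through the following consequence.

\begin{itemize}
\item[$(*)$] {\it If a lift $g$ of $f^m$, $m\geq 1$, fixes a point $z\in\D$, then $g=u^m$ for some lift $u$ of $f$.}
\end{itemize}

Indeed, the projection of $z$ is periodic, hence fixed, and we take for $u$ the lift of $f$ that fixes $z$.

\subsection{A family of attracting half-planes}

Let $h$ be a Dehn twist map isotopic to $f$ relative to $F$. Choose one of its annuli and a strip $\tilde A\subset\D$ that lifts it. The core of the annulus is homotopic in $S\setminus F$ to a simple closed geodesic $c$, and the stabilizer of $\tilde A$ is generated by an element $T\in G$ whose axis lifts $c$.

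Remove from $\D$ the lifts of all the annuli of $h$. Two of the remaining components are adjacent to $\tilde A$. There is a lift of $h$, commuting with $T$, that is the identity on one of them and equals $T^r$ on the other, where $r\neq 0$. Replacing $T$ with $T^{-1}$ if needed, we assume $r\geq 1$. These two components have non abelian stabilizers, so each of them accumulates on a point of $\partial\D\setminus\fix(T)$. Lifting the isotopy, we obtain a lift $\varphi$ of $f$ that commutes with $T$, and points $x$, $y$, one in each component of $\partial\D\setminus\fix(T)$, with $\varphi(x)=x$ and $\varphi(y)=T^r(y)$. Set
$$\psi=T^{-1}\varphi^2.$$
This is a lift of $f^2$, and for every $n\in\Z$,
$$\psi^n(x)=T^{-n}(x),\qquad \psi^n(y)=T^{(2r-1)n}(y).$$
So the only fixed points of $\psi$ on $\partial \D$ are those of $T$, and $\psi$ moves the two boundary lines of the strip $\overline\D\setminus\fix(T)$ towards opposite ends. In other words, it moves all the points of $\partial\D\setminus\fix(T)$ in the same direction around the circle. We orient $\partial\D$ in that direction, and use interval notation for its arcs accordingly.

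The map $\psi$ has no fixed point in $\D$. Otherwise, $(*)$ gives $\psi=(U\varphi)^2$ with $U\in G$. The map $U\varphi$ commutes with $\psi$, so it preserves $\fix(T)$, and therefore so does $U$. Thus $U=T^j$ for some $j\in\Z$, and $T^{2j}=T^{-1}$, which is absurd.

Theorem \ref{th:PB} now provides a $T$-invariant line $\lambda\subset\D$ disjoint from $\psi(\lambda)$. Its closure cuts $\overline\D$ into two closed disks. We name them $L$ and $R$ in such a way that $\psi(L)\subset L$ and $\psi^{-1}(R)\subset R$, and we write
$$J=L\cap\partial\D=[\alpha,\omega].$$
By our choice of orientation, as $k\to+\infty$ and uniformly on compact sets,
\begin{equation}\label{e:twist}
\psi^k\to\omega \ \text{ on } (\alpha,\omega),\qquad \psi^k\to\alpha\ \text{ and }\ \psi^{-k}\to\omega \ \text{ on } (\omega,\alpha).
\end{equation}

Let $\I=\{U(J)\,\vert\, U\in G\}$. The map $I\mapsto\gamma(I)$ is a bijection from $\I$ onto the set of lifts of $c$. Since $\varphi(J)=J$, the lifts of $f$ permute $\I$. For $I=U(J)$, the disks
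$$L(I)=U(L),\qquad R(I)=U(R)$$
do not depend on the choice of $U\in G$. They meet $\partial\D$ along $I$ and $I^*$ respectively, and they have the following properties.

\begin{itemize}
\item[(a)] If $g$ is a lift of $f^{2k}$, $k\geq 0$, then
$$g(L(I))\subset L(g(I))\quad\text{and}\quad g^{-1}(R(I))\subset R(g^{-1}(I)).$$
\item[(b)] There exists $D>0$ such that, for every $I\in\I$, the sets $L(I)$ and $R(I)$ coincide with $H(I)$ and $H(I^*)$ respectively on the part of $\D$ at hyperbolic distance greater than $D$ from $\gamma(I)$.
\item[(c)] For a sequence $(I_k)$ in $\I$, if $I_k\to\xi$ then $L(I_k)\to\xi$, and if $I_k^*\to\xi$ then $R(I_k)\to\xi$.
\end{itemize}

To see (a), write $I=U(J)$ and $gU=V\psi^k$ with $U,V\in G$. Then $g(I)=V(J)$ and $g(L(I))=V\psi^k(L)\subset V(L)$. The other inclusion is obtained in the same way. Property (b) holds because $\lambda$, being compact modulo $T$, stays at a bounded distance from $\gamma(J)$. Property (c) follows from (b).

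\subsection{Construction of periodic points}

The next lemma is the only place in this section where we use that $f$ is non wandering. Its proof is given in Subsection \ref{ss:cross}.

\begin{lemma} \label{l:cross} There exist $z\in\D$, an integer $N\geq 1$, and arcs $I_0$, $I_1=J$, $I_2$, $I_3$ in $\I$, each contained in the interior of the preceding one, such that $z\in R(I_0)$ and $g(z)\in L(g(I_3))$ for every lift $g$ of $f^{2k}$ with $k\geq N$.
\end{lemma}

Choose $T_1\in G$ such that $T_1(I_2)=J$, and consider the following lift of $f^{2k}$:
$$g_k=\psi^k T_1.$$
Note that $g_k(I_2)=J$ for every $k$. The two lemmas below contradict $(*)$, and so prove Proposition \ref{prop:twist}.

\begin{lemma} \label{l:fixed} For $k$ large, $g_k$ has a fixed point in $\D$.
\end{lemma}

\begin{proof} Let $\omega'=T_1^{-1}(\omega)$ be the terminal point of $I_2$, and let $E=(\omega',\omega)\subset J$. As the four arcs are strictly nested, we have
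$$T_1(I_3)\subset(\alpha,\omega),\qquad T_1(\omega)\in(\omega,\alpha),\qquad I_0^*\subset(\omega,\alpha).$$
We deduce from \eqref{e:twist} that:
\begin{itemize}
\item the arcs $g_k(E)=(\omega,\psi^kT_1(\omega))$ increase to $(\omega,\alpha)$, and in particular are disjoint from $E$;
\item $g_k(I_3)\subset(\alpha,\omega)$ and $g_k(I_3)\to\omega$;
\item $g_k^2(I_3)\to\alpha$, because $T_1g_k(I_3)\to T_1(\omega)\in(\omega,\alpha)$;
\item $g_k^{-1}(I_0^*)=T_1^{-1}\psi^{-k}(I_0^*)\to\omega'$.
\end{itemize}
Set $Y_k=L(g_k(I_3))$. By (a) and (c),
$$Y_k\to\omega,\qquad g_k(Y_k)\to\alpha,\qquad g_k^{-1}(R(I_0))\to\omega'.$$
The compact set $R(I_0)$ contains neither $\omega$ nor $\omega'$. So, if we fix $k\geq N$ large enough and write $g=g_k$ and $Y=Y_k$, then $Y$ and $R(I_0)$ are disjoint, both are free for $g$, and
$$Y\cap\partial\D=g(I_3)\subset E,\qquad R(I_0)\cap\partial\D=I_0^*\subset g(E).$$

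Now consider the path connected set
$$X=R(I_0)\cup g(E).$$
It coincides with $R(I_0)$ in $\D$ and with $g(E)$ on $\partial\D$. Since $E\cap g(E)=\emptyset$, it is free and disjoint from $Y$. By Lemma \ref{l:cross}, $g(X)\cap Y$ contains $g(z)$. Moreover, $g(Y)\cap X$ contains $g^2(I_3)$, because $g(I_3)\subset Y\cap E$.

It remains to find an invariant half-plane containing $X$ and $Y$. The map $g$ has a fixed point on $\partial\D$, since $g^{-1}(J)\subset J$. It has none in the arc $E\cup\{\omega\}\cup g(E)$, since $E$ is free and $g(\omega')=\omega$. The component $\Omega$ of $\partial\D\setminus\fix(g)$ that contains this arc is therefore an invariant open interval. Lemma \ref{l:franks}, applied to $P=\D\cup\Omega$, gives a fixed point of $g$, which must lie in $\D$.
\end{proof}

\begin{lemma} \label{l:root} For $k$ large, there is no lift $u$ of $f$ such that $g_k=u^{2k}$.
\end{lemma}

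\begin{proof} The lifts of $f$ act on the tree dual to the lifts of $c$. This tree has a vertex for each component of $\D\setminus\bigcup_{I\in\I}\gamma(I)$, and an edge of length $1$ for each $I\in\I$. Recall that the translation length $\ell(u)$ of an automorphism $u$ of a tree is an integer, and that $\ell(u^m)=m\,\ell(u)$ for $m\geq 1$ (see \cite[I.6.4]{S}).

Let $d\geq 1$ be the distance between the midpoints of the edges $I_2$ and $J$. It does not depend on $k$. Since $g_k(I_2)=J$, the arcs $g_k^n(J)$, $n\in\Z$, are strictly nested. The corresponding edges thus lie, in this order, on a line of the tree, and $g_k$ translates this line by $d$. Hence $\ell(g_k)=d$. If $g_k=u^{2k}$, then $2k$ divides $d$, which is impossible for $k>d$.
\end{proof}

\subsection{An orbit that crosses four nested lines} \label{ss:cross}

\begin{proof}[Proof of Lemma \ref{l:cross}] Since $c$ is compact, there is an integer $K$ such that every closed hyperbolic ball of radius $D$ meets at most $K$ lifts of $c$. Set $s=2K+4$. Let $W\subset\D$ be the open strip between $\psi^{-1}(\lambda)$ and $\lambda$, so that $W\cap L=\emptyset$ and $\psi(W)\subset L$.

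Apply Lemma \ref{l:NW} to the projection of $W$. We get a point $z\in\D$, integers $0\leq n_1<\dots<n_s$, and lifts $v_i$ of $f^{2n_i}$ such that $v_i(z)\in W$. Set $J_i=v_i^{-1}(J)\in\I$. For every $k\geq 0$ and every lift $g$ of $f^{2k}$, we claim that
\begin{equation}\label{e:cross}
g(z)\in L(g(J_i))\iff k>n_i.
\end{equation}
Indeed, if $k>n_i$, apply (a) to the map $gv_i^{-1}\psi^{-1}$ and to the point $\psi v_i(z)\in L(J)$. If $k\leq n_i$ and $g(z)\in L(g(J_i))$, then (a), applied to $v_ig^{-1}$, gives $v_i(z)\in L$, which is false.

By \eqref{e:cross}, the arcs $J_i$ are distinct and, with $N=n_s+1$, they satisfy $z\notin L(J_i)$ and $\psi^N(z)\in L(\psi^N(J_i))$. Discard the indices $i$ such that $\gamma(J_i)$ passes within distance $D$ of $z$, or $\gamma(\psi^N(J_i))$ within distance $D$ of $\psi^N(z)$. At least four indices remain, and by (b) they satisfy
$$z\notin H(J_i),\qquad \psi^N(z)\in H(\psi^N(J_i)).$$
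Let $i\neq j$ be two of them. The geodesics $\gamma(J_i)$ and $\gamma(J_j)$ have disjoint closures. So either $J_i\cup J_j=\partial\D$, or $J_i\cap J_j=\emptyset$, or one of the two arcs lies in the interior of the other. In the first case, $H(J_i)\cup H(J_j)=\D$ would contain $z$. In the second, $H(\psi^N(J_i))$ and $H(\psi^N(J_j))$ would be disjoint, although both contain $\psi^N(z)$.

Consequently, four of the $J_i$ are strictly nested. Call them $I_0\supset I_1\supset I_2\supset I_3$. By \eqref{e:cross}, they have all the required properties, except perhaps $I_1=J$. These properties persist when $z$ and the four arcs are replaced with their images by an element of $G$, so we can also arrange that $I_1=J$.
\end{proof}

\section{Homeomorphisms with bounded periods} \label{s:end}

\begin{proof}[Proof of Theorem \ref{th:main}] If (2) holds, every period divides $q$, so (1) fails. Suppose conversely that the periods of $f$ are bounded.

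We first show that {\it for every finite invariant set $F$, the class of $f$ has finite order in $\Mod(S,F)$.} If not, Theorem \ref{th:NT} gives $m\geq 1$ such that $f^m$ is isotopic, relative to $F$, to a Dehn twist map relative to $F$. The same is true of every positive multiple of $m$, so we may assume that all the periods of $f$ divide $m$. Then every periodic point of $f^m$ is fixed, and $f^m$ is non wandering by Lemma \ref{l:NW}. This contradicts Proposition \ref{prop:twist}.

Taking $F=\emptyset$, we can define $q$ as the order of the class of $f$ in $\Mod(S,\emptyset)$. As $\chi(S)\neq 0$, the Lefschetz formula shows that $\fix(f^q)\neq\emptyset$.

Now let $F$ be any finite union of periodic orbits of $f$. The class of $f^q$ in $\Mod(S,F)$ has finite order and becomes trivial in $\Mod(S,\emptyset)$. By Theorem \ref{th:braid}, it is trivial. This means that $f^q$ fixes every point of $F$ and is isotopic to the identity relative to $F$.

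Every finite set of periodic points is contained in such a set $F$. Hence all the periodic points of $f^q$ are fixed, and $f^q$ is isotopic to the identity relative to every finite subset of $\fix(f^q)$. By Theorem \ref{th:BCL}, it is isotopic to the identity relative to $\fix(f^q)$.
\end{proof}

\begin{remark*} The integer $q$ is the order of the isotopy class of $f$. In particular $q=1$ when $f$ is isotopic to the identity, which is Proposition 1.5 of \cite{Lec3}. Theorem \ref{th:BCL} appears only in the last sentence of the proof, and is not needed when $f$ has finitely many periodic points.
\end{remark*}

\end{document}
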